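\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\fB{\mathfrak B}
\def\cM{\mathcal M}
\def\va{\mathbf a}
\def\vh{\mathbf h}
\def\vk{\mathbf k}
\def\vu{\mathbf u}
\def\vv{\mathbf v}
\def\0{\mathbf 0}
\def\ep{\mathbf e_p}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\USp}{USp}

\begin{document}

\title[Frobenius statistics in small boxes]{Frobenius statistics in boxes below the P\'olya--Vinogradov range}
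\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Weil sums, hyperelliptic curves and polynomial divisors modulo a prime $p$ when the coefficients of a polynomial of degree $d$ are confined to a small box. In every cube of side $p^{s/d+\varepsilon}$, the $2s$-th moment of the Weil sums has the expected asymptotic value, and the polynomials are equidistributed, on average, to moduli of degree $s$. In both statements the exponent $s/d$ is best possible. We also show that the Gaussian and Poisson laws for large degree hold in all cubes of side $p^{\gamma}$, for any $\gamma>0$, and in much smaller ones.
\end{abstract}

\subjclass[2020]{Primary: 11T23; Secondary: 11G20, 11L07, 11T06}
\keywords{Weil sum, hyperelliptic curve, Sato--Tate law, small box}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Three basic quantities attached to a polynomial $f$ of degree $d$ over the prime field $\F_p$ are the exponential sum with phase $f$, the number of points on the curve $y^2=f(x)$, and the factorisation type of $f$. When $f$ runs through all polynomials of degree $d$, each of them has a limiting distribution as $p\to\infty$. For the factorisation type this is a theorem of Cohen~\cite{Coh}. For the other two it follows from the equidistribution theorem of Deligne~\cite{Del} and the monodromy computations of Katz~\cite{Katz} and of Katz and Sarnak~\cite{KaSa}. As $d$ grows, the first two quantities become Gaussian, see also~\cite{KuRu}, and the number of roots becomes Poissonian.

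Far less is known when the coefficients are restricted to intervals of length $H$ much smaller than $p$. This is the situation one meets on reducing integer polynomials of small height modulo a large prime. The method of completion needs $H$ to exceed $p^{1/2}$, and it is a well-known open problem to obtain such distribution laws below this P\'olya--Vinogradov range, see the discussions in~\cite{FKMRRS,KMS}.

Here we solve this problem for the laws which arise as $d\to\infty$. They hold for $H=p^\gamma$ with any $\gamma>0$, wherever the intervals are placed, and with no averaging over $p$. For fixed $d$, we find the exact exponent of $p$ at which each even moment of the exponential sums of order less than $2d$ takes its expected value in all boxes. We also find the exact level of distribution of the polynomials in a box. We do not obtain the full Sato--Tate law in a fixed degree, which requires all moments at once, see Section~\ref{sec:comm}.

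\subsection{Set-up}
Let $p$ be an odd prime and $\ep(z)=\exp(2\pi i z/p)$. A \emph{box} with sides $H_1,\ldots,H_n$ is a set
$$
\fB=\mathcal I_1\times\cdots\times\mathcal I_n\subseteq\F_p^n,
$$
where $\mathcal I_j$ consists of the residues of $H_j\le p$ consecutive integers. It is a \emph{cube} if all sides are equal.

For $\va=(a_1,\ldots,a_d)\in\F_p^d$ and a weight $w:\F_p\to\C$ we define the normalised Weil sums
$$
W_w(\va)=p^{-1/2}\sum_{x\in\F_p}w(x)\,\ep(a_1x+\ldots+a_dx^d),
$$
and we write $W(\va)$ when $w=1$. We also put
$$
f_\va(X)=X^d+a_dX^{d-1}+\ldots+a_2X+a_1 .
$$
With $\chi$ denoting the quadratic character of $\F_p$, let
$$
Y(\va)=p^{-1/2}\sum_{x\in\F_p}\chi(f_\va(x))
\qquad\text{and}\qquad
N(\va)=\#\{x\in\F_p:~f_\va(x)=0\}.
$$

If $d=2g+1$ and $f_\va$ is squarefree, then $y^2=f_\va(x)$ defines a smooth projective curve $C_\va$ of genus $g$. Its normalised Frobenius class $\Theta_\va$ is the conjugacy class in the compact symplectic group $\USp(2g)$ for which
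$$
\#C_\va(\F_{p^k})=p^k+1-p^{k/2}\tr\Theta_\va^k,\qquad k=1,2,\ldots .
$$
In particular, $\tr\Theta_\va=-Y(\va)$.

\subsection{Notation}
The statements $A\ll B$, $B\gg A$ and $A=O(B)$ all mean that $|A|\le cB$ for a constant $c$. The permitted dependence of $c$ is specified as we go along. We write $\E_{\mathcal S}F$ for the mean of a function $F$ over a finite set $\mathcal S$. The Fourier coefficients of $F:\F_p^n\to\C$ are normalised by
$$
F(\va)=\sum_{\vh\in\F_p^n}\widehat F(\vh)\,\ep(\va\cdot\vh),
$$
so that $\widehat F(\0)$ is the mean of $F$ over $\F_p^n$. We also view $\widehat F$ as a periodic function on $\Z^n$. Finally, $\cM_s$ is the set of monic polynomials $m\in\F_p[X]$ with $1\le\deg m\le s$.

\section{Earlier results and the remaining questions}

\subsection{The P\'olya--Vinogradov range}
Completion in one coefficient, combined with the Riemann hypothesis over finite fields, treats intervals somewhat longer than $p^{1/2}\log p$. Kurlberg and Rosenzweig~\cite{KuRo} carry this out for factorisation types. Fouvry, Kowalski, Michel, Raju, Rivat and Soundararajan~\cite{FKMRRS} show for general trace functions that $H/p^{1/2}\to\infty$ is enough.

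Shorter ranges have been reached for functions with a special multiplicative structure. Examples are the bound of Burgess~\cite{Bur}, its extension to forms by Pierce and Xu~\cite{PiXu}, and the bilinear estimates for Kloosterman sums of Kowalski, Michel and Sawin~\cite{KMS}. When all variables have the same length, each of these requires $H>p^{1/4}$ at least.

For Weil sums, Chen and Shparlinski~\cite[Lemma~2.6]{ChSh} consider the weaker problem of finding a sum of size $|W(\va)|\gg1$ in a given cube. Brandes, Chen and Shparlinski~\cite[Lemma~9.6]{BCS} find a positive proportion of such sums when $H$ is a large multiple of $p^{1-\mu(d)}\log p$, where $\mu(d)\sim3/(4d)$.

There are also results in two other regimes. One may average over $p$, as Banks and Shparlinski~\cite{BaSh} do for elliptic curves. Alternatively, one may take the degree to exceed a power of $\log p$, and then small factors can be studied for very general distributions of the coefficients, see~\cite{BKK,HPX}.

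\subsection{Two questions}
As far as we are aware, for an individual prime and large fixed $d$, not even the second moment of $W$ has been evaluated in all cubes of side $p^{1/4}$. We address the following two questions, the first of which also makes sense for $\Theta_\va$ and for the divisors of $f_\va$.

\begin{question}\label{q:mom}
Given integers $1\le s<d$, what is the infimum of those $\gamma$ for which $\E_\fB|W|^{2s}=s!+o(1)$ as $p\to\infty$, uniformly over cubes of side at least $p^\gamma$?
\end{question}

\begin{question}\label{q:law}
For which $\gamma$ do the Gaussian laws for $W$ and $Y$, and the Poisson law for $N$, hold in cubes of side at least $p^\gamma$ as $d,p\to\infty$?
\end{question}

\section{Main results}

\subsection{Moments in a fixed degree}
In this subsection we fix integers $d\ge2$ and $s\ge1$ and a real $\varepsilon>0$, on which the implied constants may depend, and we take $p$ sufficiently large. We consider boxes $\fB\subseteq\F_p^d$ with
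\begin{equation}\label{eq:box}
H_1\cdots H_d\ge p^{s+\varepsilon}
\qquad\text{and}\qquad
\min_{1\le j\le d}H_j\ge p^\varepsilon .
\end{equation}
This forces $s<d$, and it holds for every cube of side at least $p^{s/d+\varepsilon}$. We put
$$
\eta=\varepsilon/(5d^2).
$$

\begin{theorem}\label{thm:sums}
Suppose that $\fB$ satisfies~\eqref{eq:box} and that $|w(x)|\le1$ for all $x$. Then for all integers $u,v\ge0$ with $u+v\le2s$ we have
$$
\E_\fB\bigl(W_w^u\,\overline{W_w}^{\,v}\bigr)
=\E_{\F_p^d}\bigl(W_w^u\,\overline{W_w}^{\,v}\bigr)+O(p^{-\eta}).
$$
In particular,
$$
\E_\fB|W_w|^{2s}=s!\biggl(\frac1p\sum_{x\in\F_p}|w(x)|^2\biggr)^{s}+O(p^{-\eta}).
$$
\end{theorem}

Since $W(\0)=p^{1/2}$, any box which contains the origin has $\E_\fB|W|^{2s}\ge p^s/\#\fB$. Thus $p^{s+\varepsilon}$ cannot be replaced by $p^{s-\varepsilon}$ in~\eqref{eq:box}, and the answer to Question~\ref{q:mom} is $s/d$. The weight is arbitrary, so the theorem also covers incomplete sums and mixed character sums.

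The case $s=1$ already locates large sums.

\begin{cor}\label{cor:large}
In every cube $\fB$ of side at least $p^{1/d+\varepsilon}$ there are at least $\#\fB/(2d^2)$ vectors $\va$ with $|W(\va)|\ge1/2$.
\end{cor}

Table~\ref{tab:exp} compares this exponent with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$d$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\ \hline
\cite[Lemma~9.6]{BCS} & $3/4$ & $5/6$ & $6/7$ & $7/8$ & $9/10$ & $10/11$\\ \hline
Completion & $1/2$ & $1/2$ & $1/2$ & $1/2$ & $1/2$ & $1/2$\\ \hline
Corollary~\ref{cor:large} & $1/3$ & $1/4$ & $1/5$ & $1/6$ & $1/7$ & $1/8$\\ \hline
\end{tabular}
\medskip
\caption{Exponents $\gamma$ such that every cube of side $p^{\gamma+\varepsilon}$ has a positive proportion of large Weil sums}
\label{tab:exp}
\end{table}

Our next result is an analogue of the Elliott--Halberstam conjecture for the polynomials in a box. The number of residue classes may be almost as large as the number of polynomials.

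\begin{theorem}\label{thm:level}
If $\fB$ satisfies~\eqref{eq:box}, then
$$
\sum_{m\in\cM_s}\ \max_{b\in\F_p[X]}
\left|\#\{\va\in\fB:~f_\va\equiv b\bmod m\}-\frac{\#\fB}{p^{\deg m}}\right|
\ll p^{-\eta}\,\#\fB .
$$
\end{theorem}

Again the range is optimal. Indeed, if $\#\fB\le p^s/2$, then each of the $p^s$ moduli of degree $s$ contributes at least $1/2$, and the sum is at least $\#\fB$.

For curves, we obtain the Katz--Sarnak prediction for all products of traces of total degree at most $s$.

\begin{theorem}\label{thm:curves}
Let $d=2g+1$, suppose that $\fB$ satisfies~\eqref{eq:box}, and let $\fB^*$ be the set of $\va\in\fB$ for which $f_\va$ is squarefree. Then for all positive integers $r_1,\ldots,r_t$ with $r_1+\ldots+r_t\le s$ we have
$$
\frac1{\#\fB^*}\sum_{\va\in\fB^*}\prod_{i=1}^t\tr\Theta_\va^{r_i}
=\int_{\USp(2g)}\prod_{i=1}^t\tr U^{r_i}\,dU+O(p^{-\eta}),
$$
where $dU$ is the Haar probability measure.
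\end{theorem}

\subsection{Limit laws}
We now let the degree grow, at a rate which need not be related to $p$.

\begin{theorem}\label{thm:laws}
Consider a sequence of primes $p\to\infty$, degrees $d$, and cubes $\fB\subseteq\F_p^d$ of side $H$, such that
\begin{equation}\label{eq:grow}
\frac{d\log H}{\log p}\to\infty
\qquad\text{and}\qquad
\frac{\log H}{\log\log p}\to\infty .
\end{equation}
Let $\va$ be chosen uniformly from $\fB$. Then the following hold in distribution.
\begin{enumerate}
\item $Y(\va)$ converges to a standard real Gaussian variable.
\item $N(\va)$ converges to a Poisson variable of mean $1$.
\item If in addition $\log H/\sqrt{\log p\log\log p}\to\infty$, then $W(\va)$ converges to the complex Gaussian variable with density $\pi^{-1}e^{-|z|^2}$.
\end{enumerate}
\end{theorem}

The first condition in~\eqref{eq:grow} says that $\#\fB$ exceeds every fixed power of $p$. If $H\ge p^\gamma$, then all the conditions hold as soon as $d\to\infty$, however slowly. Hence every $\gamma>0$ is admissible in Question~\ref{q:law}.

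\subsection{Discussion of the method}
All four theorems are deduced from Proposition~\ref{prop:main}. The error in a mean value over a box is governed by the nonzero Fourier coefficients in the dual box. In each of our problems these are dominated by the coefficients of a positive definite function which is bounded away from the origin. Positivity shows that their sum is bounded, but we need it to tend to zero. To achieve this, we use a dilation symmetry to place many almost disjoint copies of the sum inside a slightly larger dual box, to which the same bound still applies.

The ingredients have precedents. Passing from a local mean value to an inhomogeneous Vinogradov system is the approach taken for Weyl sums in~\cite[Section~5]{BCS}. The invariance of Weil sums under $a_j\mapsto\lambda^ja_j$ is used in~\cite{ChSh,BCS} to move large sums into a given box, whereas we apply it to the frequencies. Gaining a factor by averaging over a symmetry which moves the right-hand side of a system is an idea of Brandes and Hughes~\cite{BrHu} and Wooley~\cite{Wool}, who use translations. For divisors, our majorant rests on the fact that a nonzero polynomial has few roots, which is exploited in a similar way by Korobov~\cite{Kor} and by Breuillard and Varj\'u~\cite{BrVa}.

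\section{Mean values of majorised functions}\label{sec:gen}

\subsection{Fourier mass near the origin}
Throughout Section~\ref{sec:gen}, all implied constants are absolute. We fix positive integers $\vk=(k_1,\ldots,k_n)$ and write
$$
\lambda\circ\va=(\lambda^{k_1}a_1,\ldots,\lambda^{k_n}a_n).
$$

\begin{definition}
A function $K:\F_p^n\to\C$ is a \emph{$(\vk,M,Q)$-majorant} if
\begin{itemize}
\item[(i)] $\widehat K(\vh)\ge0$ for all $\vh$;
\item[(ii)] $K(\lambda\circ\va)=K(\va)$ for all $\va$ and all $\lambda\in\F_p^*$;
\item[(iii)] $K(\0)\le Q$, and $|K(\va)|\le M$ for all $\va\ne\0$.
\end{itemize}
We say that $K$ \emph{dominates} $F$ if $|\widehat F(\vh)|\le\widehat K(\vh)$ for all nonzero $\vh\in\F_p^n$.
\end{definition}

A change of variables in~(ii) gives
\begin{equation}\label{eq:inv}
\widehat K(\lambda\circ\vh)=\widehat K(\vh),\qquad\lambda\in\F_p^*.
\end{equation}

\begin{lemma}\label{lem:mass}
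Let $K$ be a $(\vk,M,Q)$-majorant and let $U_1,\ldots,U_n\le p$ be positive integers. Then
$$
\sum_{\substack{\vh\in\Z^n\\|h_j|\le p/(4nU_j)}}\widehat K(\vh)\le3\left(M+\frac{Q}{U_1\cdots U_n}\right).
$$
\end{lemma}

\begin{proof}
Put
$$
\Phi(\vh)=\prod_{j=1}^n\biggl|\frac1{U_j}\sum_{u=0}^{U_j-1}\ep(uh_j)\biggr|^2 .
$$
If $|h|\le p/(4nU)$, then centring the sum shows that
$$
\biggl|\frac1U\sum_{u=0}^{U-1}\ep(uh)\biggr|
=\frac1U\sum_{u=0}^{U-1}\cos\frac{\pi(2u-U+1)h}{p}\ge\cos\frac\pi{4n}.
$$
Hence the vectors in our sum satisfy
$$
\Phi(\vh)\ge\left(1-\frac{\pi^2}{16n^2}\right)^n\ge1-\frac{\pi^2}{16}>\frac13 .
$$
They are distinct modulo $p$, so by~(i) the sum is at most
$$
3\sum_{\vh\in\F_p^n}\widehat K(\vh)\Phi(\vh)=\frac3{(U_1\cdots U_n)^2}\sum_{\vu,\vv}K(\vu-\vv),
$$
where $0\le u_j,v_j<U_j$. We now apply~(iii), using the bound $Q$ when $\vu=\vv$ and the bound $M$ otherwise.
\end{proof}

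Once the zero frequency is removed, the bound can be amplified.

\begin{lemma}\label{lem:amp}
Let $K$ be a $(\vk,M,Q)$-majorant, let $L\ge2$, and suppose that
\begin{equation}\label{eq:HL}
8nL(2L)^{k_j}\le H_j\le p,\qquad j=1,\ldots,n .
\end{equation}
Put
\begin{equation}\label{eq:Delta}
\Delta=\frac{\log p}{L}\biggl(M+Q\prod_{j=1}^n\frac{8nL(2L)^{k_j}}{H_j}\biggr).
\end{equation}
Then
$$
\sum_{\substack{\vh\in\Z^n\setminus\{\0\}\\|h_j|\le Lp/H_j}}\widehat K(\vh)\ll\Delta .
$$
\end{lemma}

\begin{proof}
Denote the sum by $\Sigma$ and its range by $\mathcal H$. By~\eqref{eq:HL} we have
$$
U_j=\left\lfloor\frac{H_j}{4nL(2L)^{k_j}}\right\rfloor\ge\frac{H_j}{8nL(2L)^{k_j}}\ge1 .
$$
Let $\mathcal P$ be the set of primes in $(L,2L]$. Then $\#\mathcal P\gg L/\log L$, and all these primes are smaller than $p$.

For $\ell\in\mathcal P$ and $\vh\in\mathcal H$, the vector $\vh'=\ell\circ\vh$, computed in $\Z^n$, is nonzero and satisfies
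$$
|h_j'|\le(2L)^{k_j}\frac{Lp}{H_j}\le\frac p{4nU_j}.
$$
Also $\widehat K(\vh')=\widehat K(\vh)$ by~\eqref{eq:inv}.

Now fix $\vh'$. The prime $\ell$ determines $\vh$, and it divides every coordinate of $\vh'$. One of these coordinates is a nonzero integer of absolute value less than $p$. Therefore $\vh'$ arises from at most $\log p/\log L$ pairs $(\ell,\vh)$. By positivity and Lemma~\ref{lem:mass},
$$
\#\mathcal P\cdot\Sigma\le\frac{3\log p}{\log L}\left(M+\frac Q{U_1\cdots U_n}\right),
$$
which gives the stated bound.
\end{proof}

\subsection{Passage to boxes}
We use Selberg's polynomials, see~\cite[Chapter~1]{Mont}. For every arc $J\subseteq\R/\Z$ and every integer $D\ge1$, there are real trigonometric polynomials $S^\pm$ of degree at most $D$ with
\begin{equation}\label{eq:Selberg}
S^-\le\mathbf 1_J\le S^+
\qquad\text{and}\qquad
\int_0^1|S^\pm-\mathbf 1_J|\le\frac1{D+1}.
\end{equation}

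\begin{prop}\label{prop:main}
Suppose that $F:\F_p^n\to[0,\infty)$ is dominated by a $(\vk,M,Q)$-majorant. Let $L\ge\max\{2,n\}$, and let $\fB$ be a box whose sides satisfy~\eqref{eq:HL}. Then, with $\Delta$ given by~\eqref{eq:Delta},
$$
\E_\fB F-\widehat F(\0)\ll\frac nL\widehat F(\0)+\Delta .
$$
\end{prop}

\begin{proof}
Choose half-open arcs $J_j$ of length $\beta_j=H_j/p$ such that $\va\in\fB$ if and only if $a_j/p\in J_j$ for all $j$, and put $\beta=\beta_1\cdots\beta_n$. Let $S_j^\pm$ be as in~\eqref{eq:Selberg} for $J_j$ and $D_j=\lfloor Lp/H_j\rfloor$, so that $1/(D_j+1)\le\beta_j/L$. Regarding $S_j^\pm$ as functions of the $j$-th coordinate, we set
$$
\Psi^+=\prod_{j=1}^nS_j^+,\qquad
R=\sum_{j=1}^n(S_j^+-S_j^-)\prod_{i\ne j}S_i^+,\qquad
\Psi^-=\Psi^+-R .
$$
By telescoping,
$$
0\le\Psi^+-\prod_{j=1}^n\mathbf 1_{J_j}
=\sum_{j=1}^n(S_j^+-\mathbf 1_{J_j})\prod_{i<j}\mathbf 1_{J_i}\prod_{i>j}S_i^+\le R .
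$$
Thus $\Psi^-(\va/p)\le\mathbf 1_\fB(\va)\le\Psi^+(\va/p)$. Moreover,
$$
\beta\le\int\Psi^+\le\beta(1+1/L)^n
\qquad\text{and}\qquad
\int R\le\frac{2n\beta}L(1+1/L)^{n-1}.
$$
Since $L\ge n$ and $\Psi^+,R\ge0$, the Fourier coefficients $c^\pm(\vh)$ of $\Psi^\pm$ satisfy
$$
c^\pm(\0)=\beta\bigl(1+O(n/L)\bigr)
\qquad\text{and}\qquad
c^\pm(\vh)\ll\beta .
$$

As $F\ge0$, the mean $\E_\fB F$ lies between the two quantities
$$
\frac1{\beta p^n}\sum_{\va\in\F_p^n}F(\va)\Psi^\pm(\va/p)
=\frac1\beta\sum_{\substack{\vh\in\Z^n\\|h_j|\le D_j}}c^\pm(-\vh)\widehat F(\vh).
$$
The term $\vh=\0$ is $\widehat F(\0)(1+O(n/L))$. Every other $\vh$ is nonzero modulo $p$, because $D_j<p$. By domination and Lemma~\ref{lem:amp}, these terms contribute $O(\Delta)$.
\end{proof}

\begin{cor}\label{cor:fixed}
Suppose that $F:\F_p^d\to[0,\infty)$ is dominated by a $(\vk,A,Ap^s)$-majorant with all $k_j\le d$, and that $\widehat F(\0)\le A$. If $d\ge 2$, the box $\fB$ satisfies~\eqref{eq:box}, and $p$ is large in terms of $d$ and $\varepsilon$, then
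$$
\E_\fB F=\widehat F(\0)+O(Ap^{-\eta}).
$$
\end{cor}

\begin{proof}
Take $L=p^{\varepsilon/(4d^2)}$. For large $p$ we have $8dL(2L)^d\le p^{\varepsilon/d}$. Hence~\eqref{eq:HL} holds, and the product in~\eqref{eq:Delta} is at most $p^\varepsilon/\#\fB\le p^{-s}$. The error in Proposition~\ref{prop:main} is therefore $O(A(d+\log p)/L)$, which is $O(Ap^{-\eta})$ for large $p$.
\end{proof}

\section{Construction of majorants}

In this section the implied constants depend only on $s$.

\subsection{Weil sums}
Here $W$ and $W_w$ denote sums of degree $n<p$, viewed as functions on $\F_p^n$. The Weil bound~\cite[Theorem~5.38]{LN} states that
\begin{equation}\label{eq:Weil}
|W(\va)|\le n-1,\qquad\va\ne\0 .
\end{equation}

\begin{lemma}\label{lem:Wmaj}
Let $\vk=(1,2,\ldots,n)$. There is a $(\vk,M,Q)$-majorant with $M\ll n^{2s}$ and $Q\ll p^s$ which dominates all the functions
\begin{equation}\label{eq:Fzeta}
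F_\zeta=1+|W_w|^{2s}+\Re\bigl(\zeta\,W_w^u\,\overline{W_w}^{\,v}\bigr)
\end{equation}
with $|w|\le1$, $|\zeta|\le1$ and $u+v\le2s$. These functions are nonnegative, and $\widehat F_\zeta(\0)\le M+Qp^{-n}$.
\end{lemma}

\begin{proof}
The Fourier coefficient of $W^u\overline W^{\,v}$ at $\vh$ is $p^{-(u+v)/2}$ times the number of solutions in $\F_p$ of
\begin{equation}\label{eq:Vin}
x_1^j+\ldots+x_u^j-y_1^j-\ldots-y_v^j=h_j,\qquad j=1,\ldots,n .
\end{equation}
For $W_w$, the same solutions are counted with weights of modulus at most one. Hence
$$
K=2\sum_{u+v\le2s}W^u\overline W^{\,v}
$$
satisfies $|\widehat F_\zeta(\vh)|\le\widehat K(\vh)$ for all $\vh$, including $\vh=\0$. The substitution $x\mapsto\lambda x$ shows that $W(\lambda\circ\va)=W(\va)$. The bounds on $M$ and $Q$ follow from~\eqref{eq:Weil} and $W(\0)=p^{1/2}$, and then $\widehat K(\0)\le M+Qp^{-n}$. Finally, $F_\zeta\ge0$ because $|z|^{u+v}\le1+|z|^{2s}$ for all $z\in\C$.
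\end{proof}

We also record the standard evaluation of the complete moments.

\begin{lemma}\label{lem:Wmean}
Let $|w|\le1$, $u+v\le2s$ and $u,v\le n<p$. Then
$$
\E_{\F_p^n}\bigl(W_w^u\,\overline{W_w}^{\,v}\bigr)
=\mathbf 1_{u=v}\;u!\biggl(\frac1p\sum_{x\in\F_p}|w(x)|^2\biggr)^u+O(p^{-1/2}).
$$
\end{lemma}

\begin{proof}
We may assume that $u\ge v$. By Newton's identities, the system~\eqref{eq:Vin} with $\vh=\0$ holds exactly when $(x_1,\ldots,x_u)$ is a permutation of $(y_1,\ldots,y_v,0,\ldots,0)$. If $u>v$, there are $O(p^v)$ solutions, and they contribute $O(p^{-1/2})$. If $u=v$, each tuple $(y_1,\ldots,y_u)$ with distinct entries contributes $u!\,p^{-u}\prod_i|w(y_i)|^2$, and only $O(p^{u-1})$ tuples have a repeated entry.
\end{proof}

\subsection{Divisors and characters}
For $\va\in\F_p^n$ we put $g_\va=a_1+a_2X+\ldots+a_nX^{n-1}$, and for $s\le n$ we define
$$
K_s(\va)=\#\{m\in\cM_s:~m\mid g_\va\}.
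$$
We call a function on $\F_p[X]/(m)$ \emph{flat} if every coefficient in its expansion into additive characters has modulus at most $p^{-\deg m}$. The indicator of a residue class is flat. By the Chinese remainder theorem, a product of flat functions to pairwise coprime moduli is flat modulo their product.

\begin{lemma}\label{lem:Dmaj}
Let $s\le n$ and $\vk=(1,\ldots,1)$. Then $K_s$ is a $(\vk,n^s,2p^s)$-majorant. It dominates every function
$$
\va\longmapsto\sum_{m\in\cM_s}\varphi_m(P+g_\va),
$$
where $P\in\F_p[X]$ is arbitrary and each $\varphi_m$ is flat modulo $m$.
\end{lemma}

\begin{proof}
Clearly $K_s(\lambda\va)=K_s(\va)$ for $\lambda\ne0$, and $K_s(\0)=\#\cM_s\le2p^s$. If $\va\ne\0$, then $g_\va$ has at most $n-1$ monic irreducible factors. Each $m$ counted is a product of at most $s$ of these, so $K_s(\va)\le n^s$.

For $m\in\cM_s$, the linear map $\va\mapsto g_\va\bmod m$ is onto, since $\deg m\le n$. Let $V_m$ be its kernel. The additive characters modulo $m$ then correspond bijectively to the frequencies $\vh\in V_m^\perp$. The Fourier coefficients of $\mathbf 1_{V_m}$ equal $p^{-\deg m}$ on $V_m^\perp$ and vanish elsewhere. Those of $\varphi_m(P+g_\va)$ also vanish outside $V_m^\perp$, and by flatness they have modulus at most $p^{-\deg m}$. It remains to sum over $m$.
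\end{proof}

For a monic irreducible $q\in\F_p[X]$, let $\chi_q$ be the quadratic character of the field $\F_p[X]/(q)$, and put
$$
\psi_q=p^{-(\deg q)/2}\chi_q .
$$
Quadratic Gauss sums over this field have modulus $p^{(\deg q)/2}$, see~\cite[Theorem~5.11]{LN}, and $\chi_q$ has mean zero. Hence $\psi_q$ is flat. For $e\ge2$ the function $\psi_q^e$ is flat as well, since it is bounded by $p^{-\deg q}$.

With $\chi^{(r)}$ denoting the quadratic character of $\F_{p^r}$, define
$$
\tau_r(f)=-p^{-r/2}\sum_{x\in\F_{p^r}}\chi^{(r)}(f(x))
\qquad\text{and}\qquad
\nu(f)=\#\{x\in\F_p:~f(x)=0\}.
$$

\begin{lemma}\label{lem:prod}
Let $P\in\F_p[X]$, and let $r_1,\ldots,r_t$ be positive integers with $r_1+\ldots+r_t\le s\le n$. Then the functions
$$
\va\longmapsto\prod_{i=1}^t\tau_{r_i}(P+g_\va)
\qquad\text{and}\qquad
\va\longmapsto\nu(P+g_\va)^t
$$
are dominated by $s^{2s}K_s$.
\end{lemma}

\begin{proof}
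For $j\mid r$, the restriction of $\chi^{(r)}$ to $\F_{p^j}$ is $(\chi^{(j)})^{r/j}$. Grouping the elements of $\F_{p^r}$ by their minimal polynomials, we obtain
$$
\tau_r=-\sum_{\deg q\,\mid\,r}(\deg q)\,\psi_q^{r/\deg q},
$$
where $q$ runs over monic irreducible polynomials. We expand the product of the $\tau_{r_i}$ as a sum over tuples $(q_1,\ldots,q_t)$. Let $m\in\cM_s$ be the product of the distinct entries of a tuple. The corresponding term is an integer of modulus at most $s^t$, multiplied by a function $\prod_{q\mid m}\psi_q^{e_q}$ with all $e_q\ge1$. This function is flat modulo $m$. Each $m$ arises from at most $s^t$ tuples. Hence the product equals $s^{2s}\sum_m\varphi_m$ with flat $\varphi_m$, and Lemma~\ref{lem:Dmaj} applies.

The same argument applies to $\nu(f)=\sum_{\deg q=1}\mathbf 1_{q\mid f}$, since every positive power of $\mathbf 1_{q\mid f}$ is flat modulo $q$.
\end{proof}

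\section{Proofs of Theorems~\ref{thm:sums}, \ref{thm:level} and~\ref{thm:curves}}

Here we take $n=d$, and the implied constants may depend on $d$, $s$ and $\varepsilon$.

\subsection{Proofs of Theorem~\ref{thm:sums} and Corollary~\ref{cor:large}}
Since $s<d$, Lemma~\ref{lem:Wmaj} shows that the functions~\eqref{eq:Fzeta} satisfy the hypotheses of Corollary~\ref{cor:fixed} with $A\ll1$. The differences $F_1-F_0$ and $F_{-i}-F_0$ are the real and imaginary parts of $W_w^u\,\overline{W_w}^{\,v}$. This gives the first assertion of Theorem~\ref{thm:sums}, and the second follows from Lemma~\ref{lem:Wmean}.

For Corollary~\ref{cor:large}, let $\rho$ be the proportion of $\va\in\fB$ with $|W(\va)|\ge1/2$. By Theorem~\ref{thm:sums} with $s=1$ and by~\eqref{eq:Weil},
$$
1+o(1)=\E_\fB|W|^2\le\frac14+\rho d^2+\frac p{\#\fB},
$$
where the last term allows for $\va=\0$. That term tends to zero, so $\rho\ge1/(2d^2)$ for large $p$.

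\subsection{Proof of Theorem~\ref{thm:level}}
For each $m$, choose a class $b_m$ at which the maximum is attained. Split $\cM_s$ into two sets $\cM^+$ and $\cM^-$ according to the sign of the difference inside the absolute value, and put
$$
F^\pm(\va)=\#\{m\in\cM^\pm:~f_\va\equiv b_m\bmod m\}.
$$
These functions are nonnegative, and $K_s$ dominates them by Lemma~\ref{lem:Dmaj} with $P=X^d$. Also
$$
\widehat{F^\pm}(\0)=\sum_{m\in\cM^\pm}p^{-\deg m}\le s .
$$
The sum in the theorem equals
$$
\#\fB\left(\bigl|\E_\fB F^+-\widehat{F^+}(\0)\bigr|+\bigl|\E_\fB F^--\widehat{F^-}(\0)\bigr|\right),
$$
and Corollary~\ref{cor:fixed} gives the result.

\subsection{Proof of Theorem~\ref{thm:curves}}
Put $G(\va)=\prod_{i}\tau_{r_i}(f_\va)$. If $f_\va$ is squarefree, then $C_\va$ has exactly one point at infinity, and so $\tau_r(f_\va)=\tr\Theta_\va^r$. For every $\va$, the polynomial $f_\va$ has odd degree and thus is not a square. The Weil bound for character sums~\cite[Theorem~5.41]{LN} gives $|\tau_r(f_\va)|\le d-1$.

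Hence $0\le d^t+G\le2d^t$. By Lemmas~\ref{lem:Dmaj} and~\ref{lem:prod}, we may apply Corollary~\ref{cor:fixed} to $d^t+G$, and we obtain
\begin{equation}\label{eq:G}
\E_\fB G=\E_{\F_p^d}G+O(p^{-\eta}).
\end{equation}

Next we discard the polynomials which are not squarefree. The derivative $f_\va'$ is nonzero for $p>d$, and it does not involve $a_1$. A repeated root of $f_\va$ is a root of $f_\va'$, so for fixed $a_2,\ldots,a_d$ at most $d-1$ values of $a_1$ are excluded. Discarding them changes both means in~\eqref{eq:G} by $O(p^{-\varepsilon})$.

Finally, the family of all monic squarefree polynomials of degree $2g+1$ has full symplectic monodromy. By the equidistribution theorem of Deligne, in the form given by Katz and Sarnak~\cite[Chapters~9 and~10]{KaSa}, the mean over this family of any fixed character of $\USp(2g)$, evaluated at $\Theta_\va$, equals its Haar integral up to $O(p^{-1/2})$. The function $\prod_i\tr U^{r_i}$ is a finite linear combination of characters, and the theorem follows.

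\section{Proof of Theorem~\ref{thm:laws}}

\subsection{Choice of parameters}
Choose $\omega\to\infty$ so slowly that
$$
d\log H\ge2\omega\log p
\qquad\text{and}\qquad
\log H\ge\omega^2\log\log p .
$$
For part~(3), we also require that
\begin{equation}\label{eq:omega}
\log H\ge\omega^2\sqrt{\log p\log\log p}.
\end{equation}
We set
$$
n=\left\lceil\frac{\omega\log p}{\log H}\right\rceil
\qquad\text{and}\qquad
L=(\log p)^\omega .
$$
Since $H\le p$, sufficiently far along the sequence we have
$$
\omega\le n\le\frac{2\omega\log p}{\log H}\le\min\{d,\log p\}.
$$
We fix $a_{n+1},\ldots,a_d$ and average over the first $n$ coordinates only. These range over a cube $\fB'\subseteq\F_p^n$ of side $H$. All estimates below are uniform in the fixed coordinates, so they remain valid after averaging over those as well.

In parts~(1) and~(2) we take $k_j=1$, and then
$$
\log\bigl(8nL(2L)^{k_j}\bigr)\ll\omega\log\log p\le\omega^{-1}\log H .
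$$
In part~(3) we take $k_j=j\le n$, and~\eqref{eq:omega} gives
$$
\log\bigl(8nL(2L)^{k_j}\bigr)\ll n\omega\log\log p\ll\frac{\omega^2\log p\log\log p}{\log H}\le\omega^{-2}\log H .
$$
In either case, eventually $8nL(2L)^{k_j}\le H^{1/2}$. Thus~\eqref{eq:HL} holds, and the product in~\eqref{eq:Delta} is at most $H^{-n/2}\le p^{-\omega/2}$.

Now fix an integer $s\ge1$, on which the implied constants may depend. Eventually $n\ge2s$. Suppose that $F\ge0$ is dominated by a $(\vk,M,Q)$-majorant with $M\ll n^{2s}$ and $Q\ll p^{2s}$, and that $\widehat F(\0)\ll1$. Then Proposition~\ref{prop:main} gives
\begin{equation}\label{eq:transfer}
\E_{\fB'}F-\E_{\F_p^n}F\ll(\log p)^{1-\omega}\left((\log p)^{2s}+p^{2s-\omega/2}\right)=o(1).
\end{equation}

\subsection{Character sums and roots}
With the last coordinates fixed, we have $f_\va=P+g_{\va'}$, where $\va'=(a_1,\ldots,a_n)$ and $P$ is fixed. Let $Z$ be either $Y=-\tau_1(f_\va)$ or $N=\nu(f_\va)$.

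If $\va'$ is uniform in $\F_p^n$, then by interpolation the values of $f_\va$ at any $n$ distinct points are independent and uniform. Hence, for $u\le2s$, the moment $\E_{\F_p^n}Z^u$ is the same as if all $p$ values were independent. In that model, $Y$ is $p^{-1/2}$ times a sum of $p$ independent symmetric variables which are bounded by $1$ and have variance $1-1/p$. Also $N$ is binomial with parameters $p$ and $1/p$. So these moments tend to those of the standard Gaussian law and the Poisson law of mean $1$, respectively.

By Lemmas~\ref{lem:Dmaj} and~\ref{lem:prod}, with $2s$ in place of $s$, we may apply~\eqref{eq:transfer} to the nonnegative functions $1+Z^{2s}$ and $1+Z^{2s}+Z^u$. On subtracting, we find that
$$
\E_{\fB'}Z^u=\E_{\F_p^n}Z^u+o(1),\qquad u\le2s .
$$
Since $s$ is arbitrary and both limit laws are determined by their moments, parts~(1) and~(2) follow.

\subsection{Weil sums}
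We regard $W(\va)$ as the sum $W_w(\va')$ of degree $n$ with the unimodular weight
$$
w(x)=\ep(a_{n+1}x^{n+1}+\ldots+a_dx^d).
$$
By Lemmas~\ref{lem:Wmaj} and~\ref{lem:Wmean}, the estimate~\eqref{eq:transfer} applies to the functions $F_0$, $F_1$ and $F_{-i}$ in~\eqref{eq:Fzeta}. Hence, for all fixed $u$ and $v$,
$$
\E_{\fB}\bigl(W^u\overline W^{\,v}\bigr)=\mathbf 1_{u=v}\,u!+o(1).
$$
The limits are the mixed moments of the complex Gaussian law, and they determine it. This proves part~(3).

\section{Further comments}\label{sec:comm}

\subsection{Low-lying zeros}
Let $d=2g+1$ and let $\fB$ be a cube of side at least $p^\gamma$. Theorem~\ref{thm:curves} evaluates the mean of $\tr\Theta_\va^r$ for all $1\le r<\gamma d$. The one-level density of the zeros of the zeta function of $C_\va$, for a test function whose Fourier transform is supported in $(-\gamma,\gamma)$, involves only traces with $r<2g\gamma$. For such test functions, its mean over $\fB^*$ therefore tends to the corresponding mean over $\USp(2g)$ as $p\to\infty$.

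\subsection{Equidistribution in a fixed degree}
For fixed $d$ and $\gamma$, our results give only finitely many moments. The obstruction in Theorem~\ref{thm:sums} comes from the single point $\va=\0$, so it does not rule out convergence in distribution in smaller boxes. However, removing that point destroys the positivity on which Lemma~\ref{lem:amp} depends. Whether the full Sato--Tate law holds in a fixed degree for every $\gamma>0$ remains open.

\end{document}
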